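\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title[Minimal entropy for nonuniform lattices in products]{Minimal entropy for nonuniform lattices in products of rank one groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp entropy inequality, with rigidity, for lattices of $\Q$-rank at most one in a product of rank one symmetric spaces, one of which may be a hyperbolic plane. The competing metric is only required to be complete and of finite volume, and its entropy may be replaced by a critical exponent. In $\Q$-rank at least two the infimum of the normalized entropy is shown to be zero.
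\end{abstract}

\maketitle

\section{Introduction}

Storm \cite{St} proved the Besson--Courtois--Gallot theorem \cite{BCG1} for finite volume manifolds and rank one targets. We extend his theorem to products of rank one spaces.

\begin{thm}\label{main}
Let $(X,g_0)$ be a balanced product of negatively curved symmetric spaces, at most one of which has dimension two. Let $Z=\Gamma\backslash X$ be an oriented $n$-manifold of finite volume, let $(M,b)$ be a complete oriented Riemannian $n$-manifold of finite volume, and let $f:M\to Z$ be proper and of nonzero degree. Assume that either
\begin{itemize}
\item[(a)] $Z$ has $\Q$-rank at most one, as it does whenever $\Gamma$ is irreducible, or
\item[(b)] the lift of $f$ to universal covers is coarsely Lipschitz.
\end{itemize}
Then
\[
\delta(b,f)^n\,\Vol(M,b)\ \ge\ |\deg f|\;h(g_0)^n\,\Vol(Z,g_0).
\]
If equality holds, then $f$ is $\pi_1$-injective and the universal cover of $(M,b)$ is homothetic to $(X,g_0)$. When $Z$ has no surface factor, equality holds exactly when $f$ is properly homotopic to a homothetic covering.
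\end{thm}

\noindent(The proof is in Theorems \ref{inequality} and \ref{equality}.) We write $h$ for volume growth entropy, and $\delta(b,f)$ for the critical exponent of the group $f_*\pi_1(M)$ measured in the metric $b$. One always has $\delta(b,f)\le h(b)$, so the theorem also holds with $h(b)$ on the left. The two numbers can differ, even in pinched negative curvature \cite{DPPS}. \emph{Balanced} means that the factors are scaled so as to minimize $h^n\Vol$. A \emph{surface factor} is a two dimensional Riemannian factor of a finite cover of $Z$; deforming such a factor produces further cases of equality.

Without (a) or (b) the inequality fails, whatever constant is put on the right.

\begin{thm}\label{collapse}
Let $(Z,g_0)$ be any finite volume locally symmetric manifold of noncompact type and of $\Q$-rank at least two. For every $\varepsilon>0$ there is a complete metric $b$ on $Z$ with $h(b)\le h(g_0)$ and $\Vol(Z,b)<\varepsilon$.
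\end{thm}

If $X$ has $k\ge2$ two dimensional factors, we obtain the inequality of Theorem \ref{main} only up to a factor $k!$. This still gives a dichotomy.

\begin{cor}
Let $Z$ be an oriented finite volume $n$-manifold covered by any product of negatively curved symmetric spaces. The infimum of $h(b)^n\Vol(Z,b)$ over complete finite volume metrics is positive if and only if $Z$ has $\Q$-rank at most one.
\end{cor}

Storm's theorem is the case of a single factor of dimension at least three, with $h(b)$ in place of $\delta(b,f)$. Ruan \cite{Ru} repaired the underlying estimate for the Cayley plane, and Peign\'e--Sambusetti \cite{PS} proved a rigidity theorem for the critical exponent under curvature bounds. The closest result for products is due to Connell--Farb \cite{CF} (see also \cite{BCG3} for closed manifolds). They exclude two dimensional factors, and in the noncompact case they assume both that $M$ has bounded geometry and that $f$ is coarsely Lipschitz. Theorem \ref{main} removes the first assumption always, and the second in $\Q$-rank one. It applies, for instance, to all proper maps of nonzero degree when $\Gamma$ has finite index in $\mathrm{SL}_2$ of the integers of a number field with at most one real place. To our knowledge it is new even for closed quotients of $\Hy^2\times\Hy^3$. Closed quotients of $(\Hy^2)^k$ are the subject of Merlin's paper \cite{Me}, on which see Remark \ref{two planes}. For comparison, simplicial volume is positive for $\Q$-rank one quotients of products of rank one spaces \cite{KK}, and vanishes in $\Q$-rank at least three \cite{LS}.

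\section{Sketch of the proof}

We use the calibration method of \cite{BCG1}. For $c>\delta(b,f)$, a Poincar\'e series attaches to each point of a cover of $M$ a probability measure on the product of the boundaries of the factors of $X$. Each factor contributes a closed form on the space of such measures. In dimension at least three it is the pullback of the volume form by the barycenter map, and in dimension two it is the Euler class form of \cite[Sec.~6]{BCG1}. Let $\Omega$ be the product of these forms. Products of the first kind appear in \cite{CF}, and products of the second kind in \cite{Me}.

\medskip
\noindent\textbf{Part 1} (Sections \ref{families}--\ref{inequality section})\textbf{:} \emph{The inequality.}

If all but one of the forms are decomposable, then $\Omega$ has comass one. The task is to show that its integral over $M$ is $\deg f\cdot\Vol(Z)$. Storm does this by pushing $f$ out the cusps until it is $1$-Lipschitz on suitable hypersurfaces. For a product the cusps need not contract in every direction. We instead construct a bounded primitive of $\Omega$ for each cusp, by coning measures to a Dirac mass fixed by the cusp group. This combines the coning of \cite[Sec.~8]{St} with a familiar idea from relative bounded cohomology \cite{Gr,BBI}. No derivative of $f$ has to be estimated.

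\medskip
\noindent\textbf{Part 2} (Section \ref{equality section})\textbf{:} \emph{The equality case.}

We take a limit of the measures as $c\searrow\delta(b,f)$. As in \cite{St}, we first recenter by isometries. On a boundary circle we recenter by a homeomorphism, which keeps atoms from forming. The limit is calibrated, and this determines its derivative. Barycenters then give the coordinates of an isometry onto $X$ in the factors of dimension at least three. The two dimensional coordinate is found by integrating a Riccati equation.

\medskip
\noindent\textbf{Part 3} (Section \ref{collapse section})\textbf{:} \emph{Higher $\Q$-rank.}

Here $Z$ deforms into a compact complex of codimension two. The metric pulled back by this deformation has two null directions. One is spent on making the metric complete, and the other keeps the volume small.

\section{Preliminaries}

Manifolds are connected and metrics are smooth. Until Section \ref{collapse section}, $X=X_1\times\dots\times X_r$ is a product of oriented negatively curved symmetric spaces $(X_i,g_i)$ of dimension $n_i\ge2$ and entropy $h_i$, and $k$ is the number of factors with $n_i=2$. Let $G=\prod G_i$ be the identity component of the isometry group, and fix a basepoint $o$.

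\subsection{Entropy and critical exponent}\label{entropy}
The entropy $h(b)$ is the upper limit of $R^{-1}\log\Vol B(x,R)$ for balls in the universal cover. For the product metric $g_0$ we have $h(g_0)^2=\sum h_i^2$. By the arithmetic-geometric mean inequality, $g_0$ is balanced exactly when $h_i^2/n_i$ does not depend on $i$ \cite[Sec.~2]{CF}. We normalize so that
\[
h_i^2=n_i,\qquad h(g_0)^2=n .
\]

Since $\deg f\ne0$, the group $\Lambda=f_*\pi_1(M)$ has finite index in $\Gamma$. It is the deck group of the cover $\Mb\to M$ corresponding to $\ker f_*$, and $f$ lifts to an equivariant map $f:\Mb\to X$. Fix $x_*\in\Mb$ and set
\[
\delta(b,f)=\inf\Big\{c>0:\ \sum_{\gamma\in\Lambda}e^{-c\,d(x_*,\gamma x_*)}<\infty\Big\}.
\]
The translates of a small ball about $x_*$ are disjoint, and balls of the universal cover project onto balls of $\Mb$. Hence $\delta(b,f)\le h(b)$.

\subsection{Cusps}\label{cusps}
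Some finite index subgroup $\Gamma'\le\Gamma$ lies in $G$ and is a product of irreducible lattices. Replace $Z$ and $M$ by the covers corresponding to $\Gamma'$ and $f_*^{-1}(\Gamma')$. This changes neither $\Mb$ nor $\delta(b,f)$, and it multiplies $\Vol(M)$ and $\deg f\cdot\Vol(Z)$ by the same number. We therefore assume $\Gamma=\Gamma'$ unless we say otherwise. We also orient $M$ so that $\deg f>0$.

The $\Q$-rank is additive over irreducible factors, a nonuniform lattice in a rank one group being counted as having $\Q$-rank one. An irreducible lattice in a product of several rank one groups is arithmetic \cite{Ma}, and its $\Q$-rank is at most the real rank of one factor. So the $\Q$-rank of $Z$ is the number of nonuniform irreducible factors of $\Gamma$.

For $\theta\in\partial X_i$ let $B_\theta$ be the Busemann function which vanishes at the basepoint and decreases toward $\theta$. A horoball of $X$ is a set $O=\{B_O<0\}$, where
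\[
B_O(y)=\sum_i w_iB_{\zeta_i}(y_i)+\text{const},\qquad w_i\ge0,\quad \sum w_i^2=1 .
\]
It determines the weights $w_i$, and the points $\zeta_i\in\partial X_i$ with $w_i>0$. We need the following consequence of reduction theory \cite{GR,Pr,Le}.

\begin{thm}\label{horoballs}
If $Z$ has $\Q$-rank at most one, there is a $\Gamma$-invariant collection $\mathcal O$ of disjoint horoballs, with finitely many orbits, on whose complement $\Gamma$ acts cocompactly. The stabilizer of each $O\in\mathcal O$ acts cocompactly on $\partial O$.
\end{thm}

\noindent(For a reducible lattice, take the horoballs of the nonuniform factor times the remaining factors. For a uniform lattice $\mathcal O$ is empty.)

\subsection{The barycenter map}\label{barycenter}
Let $Y$ be one of the factors, with dimension $m$ and entropy $h=\sqrt m$. Its visual probability measures satisfy $d\nu_y(\theta)=e^{-hB_\theta(y)}d\nu_o(\theta)$.

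Let $\mu$ be a probability measure on $\partial Y$ whose atoms have mass less than $1/2$. The function $\int B_\theta\,d\mu$ has asymptotic slope $1-2\mu\{\zeta\}>0$ along a ray to $\zeta$. Its Hessian is positive definite, because $\mu$ is not carried by two points. So it has a unique minimum $\bary(\mu)$, as in \cite{BCG1,BCG2}. The map $\bary$ is equivariant and weakly continuous, and $\bary(\nu_y)=y$. By the implicit function theorem it is $C^1$ for the total variation norm. At the point $\bary(\mu)$ define
\[
H=\int dB_\theta\otimes dB_\theta\,d\mu,\qquad K=\int\Hess B_\theta\,d\mu,\qquad J(\mu)=\frac{\sqrt{\det H}}{\det K}.
\]
In our normalization the main estimate of Besson--Courtois--Gallot reads as follows. See \cite[App.~B]{BCG1}, in particular Proposition B.5, and \cite{Ru} for the Cayley plane. (It passes from absolutely continuous measures to all others by weak continuity.)

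\begin{thm}\label{BCG}
If $m\ge3$, there is $\varepsilon_0>0$ such that $J(\mu)\le 1-\varepsilon_0\,|H-\frac1m\mathrm{Id}|^2$ for all $\mu$.
\end{thm}

The tensor $\Hess B_\theta$ is a fixed linear combination of the metric, of $dB_\theta\otimes dB_\theta$, and of the Jacobi operator of $\nabla B_\theta$. Thus $K$ is determined by $H$. Comparing with a visual measure, we find that for $m\ge3$
\begin{equation}\label{round}
J(\mu)=1\quad\Longrightarrow\quad H=\tfrac1m\mathrm{Id},\quad K=\tfrac1h\mathrm{Id}.
\end{equation}

\subsection{Two rigidity theorems}
The first is the Riemannian form of a theorem of Reshetnyak \cite{Re}; see \cite{KMS} or \cite[Thm.~3.1]{St}.

\begin{thm}\label{Reshetnyak}
A locally Lipschitz map between oriented Riemannian $n$-manifolds, whose differential is almost everywhere an orientation preserving linear isometry, is a smooth local isometry.
\end{thm}

The second is strong rigidity \cite{Mo,Pr,Ma}. The usual rescaling of factors is unnecessary, since we have fixed their scales.

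\begin{thm}\label{Mostow}
If $\Lambda\backslash X$ is a finite volume manifold with no surface factor, then every isomorphism of $\Lambda$ onto a lattice in $\mathrm{Isom}(X,g_0)$ is conjugation by an isometry.
\end{thm}

\subsection{Flat forms}
A measurable differential form is \emph{flat} if it and its distributional exterior derivative are locally bounded. We use the following standard facts, which are proved by mollifying. Products of flat forms are flat and obey the Leibniz rule. The pullback of a smooth form by a locally Lipschitz map is flat, this pullback commutes with $d$, and the usual homotopy formula holds for locally Lipschitz homotopies.

\section{Families of measures}\label{families}

This section replaces the maps into the Hilbert sphere used in \cite{BCG1,St} by their squares, so that we may add Dirac masses and take weak limits.

Let $N$ be a Riemannian manifold, and let $x\mapsto\mu_x$ be a map from $N$ to the probability measures on a compact metric space. Suppose that locally $\mu_x=p(x,\cdot)\,\sigma$, where $\sigma$ is a finite measure and $p\ge0$ is Lipschitz in $x$ uniformly in the second variable. By Rademacher's theorem, Fubini's theorem and dominated convergence, $\mu$ is differentiable in total variation at almost every $x$. Since $d_xp=0$ where $p=0$, the derivative in a direction $v$ has the form
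\[
d_v\mu=\xi(v)\,\mu_x,\qquad \int\xi(v)\,d\mu_x=0 .
\]
We call $\xi$ the \emph{score}, and $I(v,v)=\|\xi(v)\|^2_{L^2(\mu_x)}$ the \emph{Fisher form}. We say $\mu$ is a \emph{family} over $N$ if $I$ is locally essentially bounded.

Let $S=\partial X_1\times\dots\times\partial X_r$. The marginals $\mu^i$ of a family on $S$ are families, and the score $\xi^i$ of $\mu^i$ is the orthogonal projection of $\xi$ to the subspace $L^2(\mu_x^i)\subset L^2(\mu_x)$. The product $\nu_y$ of the visual measures is a $G$-equivariant family over $X$. Its score is $-\sum h_i\,dB_{\theta_i}$, so its Fisher form is $g_0$.

\begin{lem}\label{trace}
Suppose nonzero finite measures $\tilde\mu_x$ satisfy
\begin{equation}\label{harnack}
\tilde\mu_x\le e^{c\,d(x,x')}\,\tilde\mu_{x'}\qquad\text{for all }x,x'\in N.
\end{equation}
Then the normalized measures $\mu_x$ form a family with $\tr I\le c^2$.
\end{lem}

\begin{proof}
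Choose densities $\tilde p$ with respect to one of the measures, first for $x$ in a countable dense set and then by continuity, so that $\log\tilde p$ is $c$-Lipschitz in $x$. The score is $d_x\log\tilde p$ minus its mean. Hence $\tr I\le\int|d_x\log\tilde p|^2\,d\mu_x\le c^2$.
\end{proof}

For $c>\delta(b,f)$, the lemma applies to
\begin{equation}\label{series}
\tilde\mu^c_x=\sum_{\gamma\in\Lambda}e^{-c\,d(x,\gamma x_*)}\,\nu_{\gamma o},\qquad x\in\Mb .
\end{equation}
The resulting family $\mu^c$ is $\Lambda$-equivariant. Its marginals have full support and no atoms.

\begin{lem}\label{line}
Let $\mu,\mu'$ be families over $N$ with Fisher forms $I,I'$. Put $\hat\mu_{(x,s)}=\cos^2 s\,\mu_x+\sin^2 s\,\mu'_x$ for $0\le s\le\pi/2$, and extend by $\mu_x$ for $s<0$ and $\mu'_x$ for $s>\pi/2$. Then $\hat\mu$ is a family over $N\times\R$, with Fisher form at most $I+I'+4\,ds^2$.
\end{lem}

\begin{proof}
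Take densities $p,p'$ with respect to a common measure, and set $P=p\cos^2s$ and $P'=p'\sin^2s$. By Cauchy--Schwarz,
\[
\frac{(dP+dP')^2}{P+P'}\le\frac{dP^2}{P}+\frac{dP'^2}{P'},
\]
with $0/0=0$. As scores have mean zero, the right side integrates to $\cos^2s\,I+\sin^2s\,I'+4\,ds^2$.
\end{proof}

\section{The calibrating form}\label{calibration}

Let $Y$ be a factor of dimension $m$. Call a probability measure $\mu$ on $\partial Y$ \emph{admissible} if $m=2$ and it has no atoms, or if $m\ge3$ and its atoms have mass less than $1/2$. To such a measure we attach an alternating $m$-form $\omega_\mu$ on $L^2(\mu)$ and a subspace $U_\mu\subset L^2(\mu)$. Functions are identified with covectors by the inner product. For an admissible family we then put $\Omega[\mu]=\xi^*\omega_{\mu_x}$.

Suppose $m\ge3$. For $w$ tangent to $Y$ at $\bary(\mu)$, let $u(w)$ be the function $\theta\mapsto-dB_\theta(w)$, and let $U_\mu$ be the image of $u$. Using a positive orthonormal basis $w_1,\dots,w_m$, set
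\[
\omega_\mu=(\det K)^{-1}\,u(w_1)\wedge\dots\wedge u(w_m).
\]
This form is decomposable and has norm $J(\mu)\le1$. For a family, the map $F(x)=\bary(\mu_x)$ is locally Lipschitz. Differentiating $\int dB_\theta\,d\mu_x=0$ gives
\begin{equation}\label{dF}
K(dF(v),w)=\langle u(w),\xi(v)\rangle .
\end{equation}
Therefore $\Omega[\mu]=F^*\dvol_Y$, which is closed. (Equation \eqref{dF} is also valid for $m=2$.)

Suppose $m=2$. A point $\zeta$ of the oriented circle $\partial Y$ determines a linear order on its complement. The coordinate $t(\theta)=2\pi\mu[\zeta,\theta]$ carries $\mu$ to the uniform measure on $[0,2\pi]$. So the functions $c_l=\sqrt2\cos lt$ and $s_l=\sqrt2\sin lt$, $l\ge1$, are an orthonormal basis of the functions of mean zero. Following \cite[Sec.~6]{BCG1}, set
\[
\omega_\mu=\sum_{l\ge1}\frac1l\,c_l\wedge s_l,\qquad U_\mu=\mathrm{span}(c_1,s_1).
\]
Neither depends on $\zeta$, and both are natural under orientation preserving homeomorphisms of the circle. On orthonormal pairs $|\omega_\mu|\le1$, with equality only for bases of $U_\mu$. For $\varphi,\psi$ of mean zero we have, by checking on the basis,
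\[
\omega_\mu(\varphi,\psi)=2\pi\iint_{\theta<\theta'}\varphi(\theta)\psi(\theta')\,d\mu(\theta)\,d\mu(\theta').
\]
For a family $\mu_x=p(x,\cdot)\sigma$, antisymmetrizing gives $\Omega[\mu]=\pi\iint_{\theta<\theta'}d_xp(\theta)\wedge d_xp(\theta')\,d\sigma\,d\sigma$. Thus $\Omega[\mu]=d\alpha_\zeta[\mu]$ is closed, where
\begin{equation}\label{alpha2}
\alpha_\zeta[\mu]=\pi\int\mu_x[\zeta,\theta]\;d_xp(x,\theta)\,d\sigma(\theta).
\end{equation}
For the visual family, $t$ is the visual angle, and the score sends a positive orthonormal frame whose first vector points to $\zeta$ to $(c_1,s_1)$. So $\Omega[\nu]=\dvol_Y$ in this case as well.

A measure or family $\mu$ on $S$ is admissible if its marginals are. For such a family put
\[
\Omega[\mu]=\Omega[\mu^1]\wedge\dots\wedge\Omega[\mu^r].
\]
This is a closed flat $n$-form, unchanged when $\mu$ is moved by an element of $G$, and $\Omega[\nu]=\dvol_{g_0}$. At a point $x$ it is the pullback by $\xi$ of the form $\omega=\bigwedge_i\omega_{\mu^i_x}$ on $L^2(\mu_x)$.

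\begin{prop}\label{comass}
Let $\mu$ be an admissible family on $S$ over an oriented Riemannian $n$-manifold $(N,b)$. Almost everywhere,
\[
|\Omega[\mu]|\le k!\,\Big(\frac{\tr I}{n}\Big)^{n/2}\prod_{n_i\ge3}J(\mu_x^i)\le k!\,\Big(\frac{\tr I}{n}\Big)^{n/2}.
\]
Suppose $k\le1$, and that $\tr I\le n$ and $|\Omega[\mu]|=1$ at $x$. Then each $J(\mu^i_x)$ in the product equals $1$, the spaces $U_{\mu_x^i}$ are mutually orthogonal, and $\xi$ is an isometry of $T_xN$ onto their sum.
\end{prop}

\begin{proof}
We may assume $\Omega[\mu]\neq0$ at $x$. Then $V=\xi(T_xN)$ has dimension $n$, and $|\Omega[\mu]|=\sqrt{\det I}\;|\omega|_V|$. Moreover $\sqrt{\det I}\le(\tr I/n)^{n/2}$, with equality only if $I$ is a multiple of $b$.

List orthonormal bases of the spaces $U_{\mu^i_x}$ with $n_i\ge3$ as $e_1,\dots,e_{n-2k}$. Let $\bar e_l$ be their projections to $V$, and let $W$ be the orthogonal complement of the $\bar e_l$ in $V$. If $\beta$ is the product of the $k$ two-forms, then
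\[
|\omega|_V|=\prod_{n_i\ge3}J(\mu_x^i)\cdot|\bar e_1\wedge\dots\wedge\bar e_{n-2k}|\cdot|\beta|_W| .
\]
By Hadamard's inequality the middle factor is at most $1$, with equality only if the $e_l$ are orthonormal and lie in $V$. On the $2k$-dimensional space $W$, a two-form of comass at most $1$ is a sum of $k$ decomposable forms of norm at most $1$. Induction on $k$ gives $|\beta|_W|\le k!$. When $k=1$, equality forces $W$ to be the space $U$ of the two dimensional factor. The proposition follows.
\end{proof}

\begin{rmk}\label{two planes}
For $k=2$ the constant cannot be improved to $1$. On the torus take the probability measure with density
\[
1+2\varepsilon\cos(\theta_2-2\theta_1)+2\varepsilon\cos(\theta_1-2\theta_2),\qquad 0<\varepsilon<1/4 .
\]
Its marginals are uniform, and the four functions $\sqrt2\cos\theta_i,\sqrt2\sin\theta_i$ are orthonormal. The projection of $e^{i\theta_2}$ to the functions of $\theta_1$ is $\varepsilon e^{2i\theta_1}$, and symmetrically. So $\omega$ takes the value $1+\varepsilon^4/4$ on this frame. Expanding the cup product shows that the form used in \cite{Me} for $\Hy^2\times\Hy^2$ is a constant multiple of $\omega$. Its comass is computed there at the uniform measure, and we have not been able to reconcile the reduction to that case with this example. We make no use of the results of \cite{Me}. The example concerns only the form, and is not a counterexample to the entropy inequality.
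\end{rmk}

\section{Cones in the space of measures}\label{cones}

We now find an analogue of \eqref{alpha2} in every dimension.

\begin{lem}\label{cone}
Let $Y$ be a factor of dimension $m$ and let $\zeta\in\partial Y$. To each family $\mu$ of atomless measures on $\partial Y$ one can attach a flat $(m-1)$-form $\alpha_\zeta[\mu]$ with
\[
d\alpha_\zeta[\mu]=\Omega[\mu],\qquad|\alpha_\zeta[\mu](v_1,\dots,v_{m-1})|\le\pi\prod_l\|\xi(v_l)\|.
\]
Its value at $x$ is the pullback by $\xi$ of a form depending only on $\zeta$ and $\mu_x$. For an orientation preserving isometry $g$ we have $\alpha_{g\zeta}[g_*\mu]=\alpha_\zeta[\mu]$.
\end{lem}

\begin{proof}
For $m=2$ use \eqref{alpha2}. Let $m\ge3$, let $\Delta_\zeta$ be the Dirac mass at $\zeta$, and put
\[
\mu_{x,\tau}=(1-\tau)\mu_x+\tau\Delta_\zeta,\qquad 0\le\tau<1/2 .
\]
These measures are admissible, and $(x,\tau)\mapsto\bary(\mu_{x,\tau})$ is locally Lipschitz. For $\tau>0$ the score in a direction $v\in T_xN$ is $\xi(v)$, given the value $0$ at $\zeta$. Its norm is no larger than before. The score $\eta_\tau$ in the direction $\partial_\tau$ equals $1/\tau$ at $\zeta$ and $-1/(1-\tau)$ elsewhere, so $\|\eta_\tau\|^2=1/(\tau(1-\tau))$. Define
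\[
\alpha_\zeta[\mu](v_1,\dots,v_{m-1})=-\int_0^{1/2}\omega_{\mu_{x,\tau}}\big(\eta_\tau,\xi(v_1),\dots,\xi(v_{m-1})\big)\,d\tau .
\]
Since $J\le1$ and $\int_0^{1/2}\|\eta_\tau\|\,d\tau=\pi/2$, the integral converges and satisfies the stated bound. Equivariance is clear.

If we integrate only up to $T<1/2$, the homotopy formula shows that the exterior derivative is $\Omega[\mu]-\Omega[\mu_{\cdot,T}]$. It remains to see that the second term tends to zero as $T\to1/2$. At the barycenter of $\mu_{x,T}$ let $\varphi(\theta)=\langle\nabla B_\theta,\nabla B_\zeta\rangle$. This function lies in $U_{\mu_{x,T}}$ and satisfies $|\varphi|\le1$, $\varphi(\zeta)=1$, and $(1-T)\int\varphi\,d\mu_x+T=0$. Let $\psi$ equal $1$ at $\zeta$ and $-1$ elsewhere. In $L^2(\mu_{x,T})$ it is a unit vector orthogonal to every $\xi(v)$, and
\[
\|\varphi-\psi\|^2=(1-T)\int(1+\varphi)^2d\mu_x\le2(1-T)\int(1+\varphi)\,d\mu_x=2(1-2T).
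\]
The form $\omega_{\mu_{x,T}}$ is the product of $\varphi/\|\varphi\|$ and a decomposable form of norm at most $1$. Hence
\[
|\Omega[\mu_{\cdot,T}](v_1,\dots,v_m)|\le m\,\frac{\|\varphi-\psi\|}{\|\varphi\|}\prod_l\|\xi(v_l)\|,
\]
and this tends to zero locally uniformly.
\end{proof}

Given a horoball $O\subset X$, let $i$ be the first index with $w_i>0$. For a family $\mu$ on $S$ with atomless marginals, define
\[
\alpha_O[\mu]=\pm\,\Omega[\mu^1]\wedge\dots\wedge\alpha_{\zeta_i}[\mu^i]\wedge\dots\wedge\Omega[\mu^r],
\]
with the sign chosen so that $d\alpha_O[\mu]=\Omega[\mu]$.

\begin{cor}\label{primitive}
We have $\alpha_{gO}[g_*\mu]=\alpha_O[\mu]$ for $g\in G$, and $|\alpha_O[\mu]|\le C(\tr I)^{(n-1)/2}$ with $C$ depending only on dimensions. The form $\alpha_O[\nu]$ on $X$ is smooth, and $\alpha_O[\nu\circ f]=f^*\alpha_O[\nu]$ for any smooth map $f$ into $X$.
\end{cor}

\begin{proof}
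The form $\alpha_O[\nu]$ is defined at every point and is invariant under the stabilizer of $\zeta_i$ in $G$. That group is transitive on $X$, which gives smoothness. The rest is immediate from Lemma \ref{cone}.
\end{proof}

\section{The entropy inequality}\label{inequality section}

In this section the number $k$ of two dimensional factors is arbitrary.

\begin{thm}\label{inequality}
Let $Z$ be an oriented finite volume quotient of $(X,g_0)$, let $(M,b)$ be complete, oriented and of finite volume, and let $f:M\to Z$ be a proper map of nonzero degree between these $n$-manifolds. If (a) or (b) holds, then
\[
k!\;\delta(b,f)^n\,\Vol(M,b)\ge|\deg f|\;h(g_0)^n\,\Vol(Z,g_0).
\]
\end{thm}

We first improve the map in case (b).

\begin{lem}\label{coarse}
If (b) holds, then $f:\Mb\to X$ is at bounded distance from an equivariant Lipschitz map.
\end{lem}

\begin{proof}
Let $f_i$ be a component of $f$, and choose $L$ with $d(f_i(x),f_i(x'))\le L\,d(x,x')+L$. Let $\tilde\mu_x$ be the measure on $\partial X_i$ whose density with respect to $\nu_o$ is
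\[
\sup_{x'\in\Mb}\exp\big(-h_iL\,d(x,x')-h_iB_\theta(f_i(x'))\big).
\]
These measures are equivariant, satisfy \eqref{harnack} with $c=h_iL$, and lie between $\nu_{f_i(x)}$ and $e^{h_iL}\nu_{f_i(x)}$. After normalizing, and moving $f_i(x)$ to the basepoint, they therefore lie in a weakly compact set of atomless measures. So $\bary(\mu_x)$ is at bounded distance from $f_i(x)$, and $K$ is uniformly positive definite. By \eqref{dF} and Lemma \ref{trace}, $x\mapsto\bary(\mu_x)$ is Lipschitz.
\end{proof}

\begin{prop}\label{degree}
Assume (a) or (b). Let $\mu$ be a $\Lambda$-equivariant family on $S$ over $\Mb$, with atomless marginals and bounded Fisher form. Then
\[
\int_M\Omega[\mu]=\deg f\cdot\Vol(Z,g_0).
\]
\end{prop}

\begin{proof}
After a proper homotopy, $f$ is smooth in case (a) and Lipschitz in case (b). Let $\hat\mu$ be the family of Lemma \ref{line} joining $\mu$ to $\nu\circ f$. The closed flat form $\hat\Omega=\Omega[\hat\mu]$ descends to $M\times\R$. It equals $\Omega[\mu]$ for $s<0$ and $f^*\dvol_{g_0}$ for $s>\pi/2$. Fix a smooth compactly supported function $\kappa(s)$ equal to $1$ on $[0,\pi/2]$.

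Let $\chi_R$ be the function $R-d(\text{basepoint},\cdot)$ on $M$, truncated to take values in $[0,1]$. It has compact support because $M$ is complete, and $\int_M|d\chi_R|\to0$ as $R\to\infty$ because $M$ has finite volume. Define $\psi_R$ on $Z$ in the same way.

In case (b) the form $\hat\Omega$ is bounded, by Lemma \ref{line}. The identity $\int d(\kappa\chi_R\hat\Omega)=0$ gives
\[
\Big|\int_M\chi_R\,\Omega[\mu]-\int_M\chi_R\,f^*\dvol_{g_0}\Big|\le C\int_M|d\chi_R|.
\]
Hence $\int_M\Omega[\mu]=\int_Mf^*\dvol_{g_0}=\lim\int_Mf^*(\psi_R\,\dvol_{g_0})=\deg f\cdot\Vol(Z)$.

In case (a), let $E\subset Z$ be the image of the horoballs of Theorem \ref{horoballs}. The sets $Z\setminus E$ and $M\setminus f^{-1}(E)$ are compact. The open sets $f^{-1}(O)\times\R$, $O\in\mathcal O$, are disjoint, and on each we take the form $\alpha_O[\hat\mu]$. By Corollary \ref{primitive} these forms descend to a primitive $\hat\alpha$ of $\hat\Omega$ on $f^{-1}(E)\times\R$. For $s<0$ it is a bounded form $\alpha_M$ on $f^{-1}(E)$. For $s>\pi/2$ it is $f^*\alpha_Z$, where $\alpha_Z$ is a smooth bounded primitive of $\dvol_{g_0}$ on $E$.

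Let $\chi$ be a compactly supported Lipschitz function on $M$ which equals $1$ near $M\setminus f^{-1}(E)$. The flat form $\Theta=\chi\hat\Omega+d\chi\wedge\hat\alpha$ is defined on all of $M\times\R$ and is closed. The identity $\int d(\kappa\Theta)=0$ reads
\begin{equation}\label{stokes}
\int_M\big(\chi\,\Omega[\mu]+d\chi\wedge\alpha_M\big)=\int_M\big(\chi\,f^*\dvol_{g_0}+d\chi\wedge f^*\alpha_Z\big).
\end{equation}
This number does not depend on $\chi$: for two choices, the right sides differ by the integral of $d\big((\chi-\chi')f^*\alpha_Z\big)$, and $\chi-\chi'$ has compact support in $f^{-1}(E)$.

Take $\chi=\chi_R$ on the left of \eqref{stokes} and let $R\to\infty$. As $\alpha_M$ is bounded, the limit is $\int_M\Omega[\mu]$. On the right take $\chi=\psi_R\circ f$, which is allowed for large $R$ because $f$ is proper. We get
\[
\deg f\cdot\int_Z\big(\psi_R\,\dvol_{g_0}+d\psi_R\wedge\alpha_Z\big).
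\]
As $\alpha_Z$ is bounded, this tends to $\deg f\cdot\Vol(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
We may assume $\delta(b,f)<\infty$. For $c>\delta(b,f)$, apply Proposition \ref{degree}, Proposition \ref{comass} and Lemma \ref{trace} to the family \eqref{series}:
\[
\deg f\cdot\Vol(Z)=\int_M\Omega[\mu^c]\le k!\,(c^2/n)^{n/2}\,\Vol(M).
\]
Now let $c\searrow\delta(b,f)$, and recall that $h(g_0)^2=n$.
\end{proof}

\section{The equality case}\label{equality section}

\begin{thm}\label{equality}
Suppose that $k\le1$ and that equality holds in Theorem \ref{inequality}. Then $(\Mb,b)$ is homothetic to $(X,g_0)$, and in particular $f_*$ is injective. If $Z$ has no surface factor, then $f$ is properly homotopic to a homothetic covering.
\end{thm}

\noindent Conversely, a homothetic covering gives equality with $h(b)$ in place of $\delta(b,f)$. Since $\delta(b,f)\le h(b)$, it then gives equality in Theorem \ref{inequality} too. So this will finish the proof of Theorem \ref{main}.

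If there is a two dimensional factor, let it be $X_1$. Scale $b$ so that $\delta(b,f)=\sqrt n$; then $\Vol(M)=\deg f\cdot\Vol(Z)$. Write $\Omega[\mu^c]=D_c\,\dvol_b$. We have $D_c\le(c^2/n)^{n/2}$ and $\int_MD_c=\Vol(M)$, so $D_c\to1$ in $L^1(M)$ as $c\searrow\sqrt n$. Choose a sequence of values of $c$ along which $D_c\to1$ almost everywhere, and call the corresponding families $\mu_j$. By Proposition \ref{comass}, for almost every $x\in\Mb$,
\begin{equation}\label{Jto1}
J(\mu^i_{j,x})\longrightarrow1\qquad\text{whenever }n_i\ge3 .
\end{equation}
Fix such a point $x_0$.

We now give up equivariance, and push each $\mu_j$ forward by a product of homeomorphisms of the $\partial X_i$. For $n_i\ge3$ use an element of $G_i$ which moves $\bary(\mu^i_{j,x_0})$ to the basepoint. For $n_1=2$ use an orientation preserving homeomorphism taking $\mu^1_{j,x_0}$ to $\nu_o$. One exists because this measure has full support and no atoms. These changes do not affect $\Omega[\mu_j]$, \eqref{harnack} or \eqref{Jto1}.

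Scale the unnormalized measures to have mass one at $x_0$. By \eqref{harnack} and the Arzel\`a--Ascoli theorem, a subsequence converges weakly, locally uniformly in $x$, to measures satisfying \eqref{harnack} with $c=\sqrt n$. Thus $\mu_{j,x}\to\mu_x$, where $\mu$ is a family over $\Mb$ with $\tr I\le n$.

\begin{lem}\label{admissible}
The family $\mu$ is admissible.
\end{lem}

\begin{proof}
If $n_1=2$, each $\mu^1_x$ is equivalent to $\mu^1_{x_0}=\nu_o$, so it has no atoms. Suppose $m=n_i\ge3$, and let $A(x)$ be the largest mass of a point for $\mu_x^i$. Take $x$ satisfying \eqref{Jto1}, and let $y_j=\bary(\mu^i_{j,x})$. By Theorem \ref{BCG}, the corresponding tensors satisfy $|H_j-\frac1m\mathrm{Id}|\to0$.

If a subsequence of $y_j$ converges in $X_i$, then $\int dB_\theta\otimes dB_\theta\,d\mu_x^i=\frac1m\mathrm{Id}$ at the limit point. This forces $A(x)\le1/m$. Otherwise a subsequence converges to some $\zeta\in\partial X_i$. Let $v_j$ be the unit vector at $y_j$ pointing to the basepoint. By negative curvature, $dB_\theta(v_j)\to-1$ uniformly for $\theta$ in any compact set $C$ not containing $\zeta$. So $\limsup\mu^i_{j,x}(C)\le\lim H_j(v_j,v_j)=1/m$. It follows that $\mu^i_x\{\zeta\}\ge1-1/m$.

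Thus $A\notin(1/3,2/3)$ on a dense set, and $A(x_0)\le1/3$. The function $A$ is continuous, since $\mu$ is continuous in total variation. As $\Mb$ is connected, $A\le1/3$ everywhere.
\end{proof}

For $n_i\ge3$ we may now define locally Lipschitz maps $F_i(x)=\bary(\mu^i_x)$.

\begin{lem}\label{calibrated}
$\Omega[\mu]=\dvol_b$ almost everywhere.
\end{lem}

\begin{proof}
It suffices to show that $\Omega[\mu_j]\to\Omega[\mu]$ as distributions. Let $n_i\ge3$. Both $\bary$ and $K$ are weakly continuous at admissible measures. So the maps $F_{j,i}=\bary(\mu_j^i)$ converge to $F_i$ locally uniformly, and by \eqref{dF} their Lipschitz constants are locally uniformly bounded.

If $n_1=2$, use \eqref{alpha2} with $\sigma=\nu_o$. The densities $p_j$ of $\mu^1_j$ and their derivatives $d_xp_j$ are locally uniformly bounded, by \eqref{harnack}. So $d_xp_j\to d_xp$ weak-$*$ on compact subsets of $\Mb\times\partial X_1$, while $\mu^1_{j,x}[\zeta,\theta]$ converges locally uniformly. Hence $\alpha_\zeta[\mu_j^1]\to\alpha_\zeta[\mu^1]$, and so $\Omega[\mu^1_j]\to\Omega[\mu^1]$, as distributions.

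Finally, suppose that closed, locally uniformly bounded forms $\beta_j$ converge to $\beta$ as distributions, and that $\phi_j\to\phi$ locally uniformly with locally bounded Lipschitz constants. Then the forms $d\phi_j\wedge\beta_j=d(\phi_j\beta_j)$ are again closed and locally uniformly bounded, and they converge to $d\phi\wedge\beta$. Write each $\dvol_{g_i}$ with $n_i\ge3$ as a product of differentials of smooth functions, and apply this observation repeatedly.
\end{proof}

The equality case of Proposition \ref{comass} therefore applies almost everywhere. For $n_i\ge3$, equation \eqref{round} shows that $w\mapsto h_i\,u(w)$ is an isometry onto $U_{\mu_x^i}$. By \eqref{dF}, the component of $\xi(v)$ in this space is $h_i\,u(dF_i(v))$. Thus
\begin{equation}\label{score}
\xi=\sqrt2\,(\cos t\;a+\sin t\;a')-\sum_{n_i\ge3}h_i\,d(B_{\theta_i}\circ F_i),\qquad b=a^2+a'^2+\sum_{n_i\ge3}F_i^*g_i .
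\end{equation}
The terms with $a,a'$ are absent if $k=0$. If $k=1$, we have parametrized $\partial X_1$ by $\theta_1\in[0,2\pi]$ and put
\[
t=t(x,\theta_1)=2\pi\mu^1_x[0,\theta_1],\qquad a=\langle\xi,c_1\rangle,\qquad a'=\langle\xi,s_1\rangle .
\]
The measurable one-forms $a,a'$ are orthonormal. The function $t$ is continuous, is locally Lipschitz in $x$, and for fixed $x$ is an increasing homeomorphism of $[0,2\pi]$.

\begin{prop}\label{plane}
If $k=1$, there is a locally Lipschitz map $F_1:\Mb\to X_1$ with $F_1^*g_1=a^2+a'^2$ and $F_1^*\dvol_{g_1}=\Omega[\mu^1]$ almost everywhere.
\end{prop}

\begin{proof}
Let $p$ be the density of $\mu_x$ with respect to $\mu_{x_0}$. Then $\log p$ is Lipschitz in $x$ and $\xi=d_x\log p$. By \eqref{score} and Fubini's theorem, the form
\[
\lambda_{\theta_1}=\cos t\;a+\sin t\;a'
\]
is the differential of a locally Lipschitz function for almost every $\theta_1$. By continuity in $\theta_1$, it is closed for every $\theta_1$. Taking $\theta_1=0$ shows that $da=0$. Near any point we can choose $\theta_1$ with $\sin t\ne0$, and solving for $a'$ shows that $a'$ is flat. The Leibniz rule now gives
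\begin{equation}\label{curl}
dt\wedge(-\sin t\;a+\cos t\;a')+\sin t\;da'=0,
\end{equation}
where $d$ acts on $x$ only. At a point where $\mu$ is differentiable,
\begin{equation}\label{dt}
dt(v)=2\pi\int_{[0,\theta_1]}\xi^1(v)\,d\mu^1_x ,
\end{equation}
and this is continuous in $\theta_1$. So for almost every $x$, equation \eqref{curl} holds for all $\theta_1$ at once.

At such a point let $e,e'$ be the vectors dual to $a,a'$, and let $v$ be orthogonal to both. Evaluating \eqref{curl} on $(v,e)$ gives $\sin t\cdot\big(da'(v,e)-dt(v)\big)=0$. Thus $dt(v)$ does not depend on $\theta_1$. It vanishes at $\theta_1=0$, so \eqref{dt} yields $\xi^1(v)=0$. Also $\xi(e)=c_1$ and $\xi(e')=s_1$, because $\xi$ is an isometry onto a space containing $c_1$ and $s_1$. Therefore $\xi^1=c_1a+s_1a'$. It follows that
\[
\Omega[\mu^1]=a\wedge a',\qquad dt=\sqrt2\,\big(\sin t\;a+(1-\cos t)\,a'\big).
\]
For $0<\theta_1<2\pi$, the locally Lipschitz function $q=-\cot(t/2)$ consequently satisfies
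\[
dq=\sqrt2\,(a'-q\,a).
\]
Two values of $\theta_1$ give two solutions $q<q'$. Put $y=1/(q'-q)$ and $z=qy$. Then $dy=\sqrt2\,y\,a$ and $dz=\sqrt2\,y\,a'$. Since $h_1^2=2$, we may identify $X_1$ with the half plane $y>0$, with metric $(dy^2+dz^2)/2y^2$ and orientation $dy\wedge dz$. The map $F_1=(y,z)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Let $F=(F_1,\dots,F_r):\Mb\to X$. By \eqref{score}, Proposition \ref{plane} and Lemma \ref{calibrated}, almost everywhere
\[
F^*g_0=b,\qquad F^*\dvol_{g_0}=\Omega[\mu]=\dvol_b .
\]
By Theorem \ref{Reshetnyak}, $F$ is a local isometry. It is a covering because $\Mb$ is complete, and hence an isometry because $X$ is simply connected. In particular $\ker f_*=\pi_1(\Mb)$ is trivial.

Now suppose $Z$ has no surface factor, and return to the original $M$, $Z$ and $f$. The group $\Lambda$ acts on $\Mb\cong X$ as a lattice. By Theorem \ref{Mostow} we may identify $\Mb$ with $X$ equivariantly and isometrically. Then $M=\Lambda\backslash X$ covers $Z$, and the geodesic homotopy from the identity to $f:X\to X$ descends to a homotopy from this covering to $f$. We must show that it is proper. This can be checked in the finite covers of Section \ref{cusps}.

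Assume (a), and put $O_s=\{B_O<-s\}$ for $O\in\mathcal O$ and $s\ge0$. The images of the sets $\bigcup_OO_s$ form a basis of neighborhoods of infinity, both in $M$ and in $Z$. As $f$ is proper and horoballs are connected, there is a map $O\mapsto O'$ of $\mathcal O$ to itself with this property: for each $s$ there is $s'\ge s$ such that $f(O_{s'})\subset O'_s$ for all $O$.

We claim that $O'=O$. The stabilizer of $O$ in $\Lambda$ preserves $O'$ and is cocompact on $\partial O$. So $B_{O'}$ is bounded on $\partial O$. Take an index $i$ at which $O'$ has positive weight, with boundary point $\zeta_i'$. If $w_i=0$, or if $\zeta_i\ne\zeta'_i$, then moving only the $i$th coordinate within $\partial O$ makes $B_{O'}$ unbounded. So $w_i>0$ and $\zeta_i=\zeta_i'$. A ray to $\zeta_i$ in the $i$th factor then enters both horoballs, and the claim follows from disjointness. Since $O_s$ is convex, the tracks of the homotopy which start in $O_{s'}$ stay in $O_s$. The homotopy is proper.

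Assume (b). By Lemma \ref{coarse} we may suppose that $f$ is $L$-Lipschitz with $L\ge1$, since this moves the geodesic homotopy a bounded distance. If $\gamma\in\Lambda$ moves $x$ by at most $\varepsilon$, it moves $f(x)$ by at most $L\varepsilon$. By convexity it moves each point of the segment between them by at most $L\varepsilon$. In $M$ and in $Z$, a sequence leaves all compact sets exactly when its injectivity radius tends to zero. So the homotopy is again proper.
\end{proof}

\section{Higher $\Q$-rank}\label{collapse section}

We finish with Theorem \ref{collapse}. Now $X$ is any symmetric space of noncompact type, and $Z=\Gamma\backslash X$ is a finite volume $n$-manifold of $\Q$-rank at least two.

\begin{lem}\label{spine}
There is a smooth map $\rho:Z\to Z$, homotopic to the identity, with relatively compact image and with rank at most $n-2$ everywhere.
\end{lem}

\begin{proof}
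The cohomological dimension of a torsion free arithmetic lattice is the dimension of its symmetric space minus its $\Q$-rank \cite{BS}. For a nonuniform rank one lattice it is less than the dimension, since the quotient is an open manifold. Cohomological dimension is subadditive for products, and is the same for a torsion free group and its finite index subgroups. So $\Gamma$ has cohomological dimension at most $n-2$. If $n\ge5$, the Eilenberg--Ganea theorem \cite[Ch.~VIII]{Br} shows that $Z$ is homotopy equivalent to a complex of dimension at most $n-2$.

If $n\le4$, then $X=\Hy^2\times\Hy^2$, and the subgroup of $\Gamma$ preserving the factors projects to two nonuniform lattices. Choose an invariant tree in each plane. If an element of $\Gamma$ exchanges the factors, use it to define the second tree from the first. Then $\Gamma$ acts freely on the product of the trees, and the same conclusion holds.

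The manifold $Z$ is the interior of a compact manifold with boundary \cite[\S13]{BGS}, so it deforms into a compact subset. Triangulate $Z$. By cellular approximation, the identity is then homotopic to a map $\phi$ into a finite subcomplex $C$ of dimension at most $n-2$. Embed $C$ in a Euclidean space by its barycentric coordinates. Replace the coordinates of $\phi$ by a smooth partition of unity subordinate to the preimages of the open stars. This is a homotopy within $C$, and it makes $\phi$ smooth. Its rank is at most $n-2$, since its image lies in $C$. The inclusion $C\to Z$ is homotopic to the restriction of a smooth map $\psi$ defined on a Euclidean neighborhood of $C$. Take $\rho=\psi\circ\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Let $\beta:Z\to[0,\infty)$ be smooth and proper. For a smooth positive function $\eta$ put
\[
b=\rho^*g_0+d\beta^2+\eta\,g_0 .
\]
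This metric is complete, because $\beta$ is proper and $1$-Lipschitz for it. The tensor $\rho^*g_0+d\beta^2$ has rank at most $n-1$. So the ratio $\dvol_b/\dvol_{g_0}$ decreases to zero with $\eta$, uniformly on compact sets. Choose $\eta$ so that this ratio is everywhere less than $\varepsilon/\Vol(Z,g_0)$. Then $\Vol(Z,b)<\varepsilon$.

The map $\rho$ has a lift $\tilde\rho:(X,b)\to(X,g_0)$ which is $1$-Lipschitz and commutes with $\Gamma$. Choose a $g_0$-ball $B$ about a point $o$ whose translates cover the image of $\tilde\rho$, and let $D=\tilde\rho^{-1}(B)$. The translates of $D$ cover $X$. Only finitely many of them meet $D$, so $D$ has finite $b$-volume. If $\gamma D$ meets the $b$-ball of radius $R$ about $o$, then $d_{g_0}(o,\gamma o)\le R+R_0$ for a constant $R_0$. The $b$-volume of that ball is therefore at most
\[
\Vol(D,b)\cdot\#\{\gamma\in\Gamma:\ d_{g_0}(o,\gamma o)\le R+R_0\}.
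\]
As in Section \ref{entropy}, this count has exponential growth rate at most $h(g_0)$. Hence $h(b)\le h(g_0)$.
\end{proof}

\end{document}
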